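\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\MI}{\mathrm{I}}
\newcommand{\KL}{\mathrm{KL}}

\begin{document}
\title{Genealogical information in the DNA of an exponentially growing cell population}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A population grows from one cell, and each of $L$ sites may mutate at every division, with no infinite sites assumption. We ask how large $L$ must be for the final sequences to reveal how typical cells are related. For a Yule population of $n$ cells there is an all-or-nothing transition at $L=\Gamma^{-1}\log n$, where $\Gamma$ is the mutual information between the two halves of an infinite binary tree. With fewer sites, no method beats guessing at saying which two of three given cells are the closer relatives. With more sites, the genealogy of all but $n^{1-\delta}$ cells can be recovered division by division, even when the whole tree is far out of reach. Our bounds match for four nucleotides at mutation probabilities up to $0.023$, and for two letters throughout the range where logarithmically many sites can succeed. Cell death changes the order of the answer. At any positive death rate, and within the Kesten--Stigum regime, the transition moves to $L=(\log n)^{1+\gamma+o(1)}$ for an explicit $\gamma>0$.
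\end{abstract}

\tableofcontents

\section{Introduction}
Every cell of a tumour or an embryo carries an imperfect record of its ancestry, written by mutations. Cheek and Antal \cite{ca} studied a basic model of this record. Cells multiply as a branching process, and each site of a nucleotide sequence may mutate any number of times. They showed that repeated mutations, which violate the infinite sites assumption, are common, yet leave unchanged the mutation frequencies seen by bulk sequencing.

Single cell data raise a harder question. Their purpose is to show which cells are related, and here repeated mutations do matter \cite{kuipers}, since two cells can share a letter without sharing its origin. In lineage tracing experiments, where a short stretch of DNA is made to mutate quickly, repeats are the rule. How many sites must then be read to learn how typical cells are related? We study this question in the model of \cite{ca}, with the mutation probability held fixed.

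Earlier answers mostly concern the whole tree. Steel conjectured that $O(\log n)$ sites determine a tree with $n$ leaves when every edge is shorter than the Kesten--Stigum bound. This was proved by Mossel \cite{mossel04} for balanced trees and by Daskalakis, Mossel and Roch \cite{dmr} for general trees with discretised edge lengths; see also \cite{mhr,roch,mrs}. These results give the order of the number of sites. Mossel \cite{mossel07} recovered a forest containing most edges from $O(\log n)$ sites, but such a forest need not say how distant leaves are related. Guarantees for models of CRISPR lineage tracing appear in \cite{wang,an}. We know of no earlier threshold for the genealogy of typical cells.

Our first results identify that threshold for the Yule process. Each cell division must be located among about $n$ candidates, which costs $\log n$ units of information, and each site supplies $\Gamma$ units. Below $L=\Gamma^{-1}\log n$ the data say nothing about the relationship of three given cells. Above it they give the genealogy of almost all cells. For DNA with mutation probability $0.01$ the threshold is below $0.92\log n$, whereas the whole tree needs more than $99\log n$ sites. In between, every method makes mistakes, and the main difficulty is to show that these mistakes do not spread up the tree.

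Our last result concerns cell death, which is substantial in tumours. Death leaves long stretches of ancestry with no surviving side branches. We show that the longest such stretch in a typical lineage sets the number of sites required, and that this number is a power of $\log n$ greater than one.

The results have some limits. For four letters and mutation probabilities between $0.023$ and the Kesten--Stigum value, about $0.22$, we obtain two constants whose equality is not proved. The estimator for the Yule process is not computationally efficient, although the one for cell death is.

Several tools are borrowed. Weighted linear estimates of ancestral letters come from \cite{ekps}, and the practice of reconstructing ancestors while climbing the tree from \cite{mossel04,dmr}. The negative results use soft covering \cite{wyner} and the Wasserstein continuity of entropy \cite{pw}. The balance of information against $\log n$ is familiar from planted matchings \cite{dwxy}, and our count of shared information resembles that of \cite{chan}. Leaving out one observation is a standard device in statistics, which we apply recursively.

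Sections \ref{sec:model} and \ref{sec:prelim} set up the model and notation. Section \ref{sec:main} states the results for the Yule process, and Section \ref{sec:gen} treats cell death and lists open problems. The proofs occupy Sections \ref{sec:few} to \ref{sec:cap}.

\section{Model}\label{sec:model}
The model is that of \cite{ca}, together with an observer.
\begin{enumerate}
\item Population: Cells divide independently at a constant rate, from one founder, until $n$ are alive. The living cells are labelled $1,\dots,n$ in random order. Their genealogy is a rooted binary tree $T$, with a vertex for every cell that has existed.
\item Mutation: A genome is a word of $L$ letters from an alphabet of size $q\ge2$. DNA has $q=4$. Independently for each daughter cell and each site, the mother's letter is replaced with probability $\mu$ by a uniformly chosen different letter.
\item Observation: The data $X$ are the genomes of the living cells and of the founder. The parameters are known.
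\end{enumerate}
We fix $q$ and $\mu$, and assume that
\[
\lambda:=1-\frac{q\mu}{q-1}\in(0,1).
\]
For a set $A$ of living cells, $T[A]$ is the tree formed by these cells and all their ancestors, up to isomorphism preserving labels. It records the number of divisions along each branch. The \emph{outgroup} of three cells is the one whose lineage splits off first. Write $p^*$ for the largest probability with which the outgroup of cells $1,2,3$ can be identified from $X$. Guessing achieves $1/3$.

\section{Preliminaries}\label{sec:prelim}
Logarithms are natural. The letter $C$ denotes constants which may change from line to line, and estimates are asserted for all large $n$. Graph distance is $d$, and $\MI$ and $\KL$ are mutual information and relative entropy.

\subsection{Letters on a tree}\label{sec:letters}
At each site we may declare edges open independently with probability $\lambda$. A letter is copied along an open edge and resampled uniformly along a closed one. By symmetry, the founder's genome may be taken uniformly random.

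For the positive results we attach to the founder an extra leaf $0$. The observer simulates its genome by mutating the founder's, and then discards the founder's genome. Each site is now a stationary reversible Markov chain on an unrooted tree.

Identify the letters with unit vectors $e_1,\dots,e_q$ forming a regular simplex in $\mathbb{R}^{q-1}$, and write $\sigma(v)$ for the letter at vertex $v$. For neighbours $v,v'$ we have $\E[\sigma(v')|\sigma(v)]=\lambda\sigma(v)$. Hence $\E[\sigma(v)\cdot\sigma(v')]=\lambda^{d(v,v')}$ for all vertices.

\begin{lemma}\label{decouple}
Let $G_1,\dots,G_r$ be sets of vertices of total size at most $k$, at distance at least $t$ from one another. At one site, the joint law of their letters is within $k^2\lambda^{t/2}$ in total variation of the product of their laws. Under either law, every configuration has probability at least $((1-\lambda)/q)^k$.
\end{lemma}
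\begin{proof}
Join two vertices of $\bigcup G_j$ if an open path shorter than $t/2$ connects them, and give the resulting classes independent uniform letters. Different $G_j$ involve disjoint sets of edges, so this defines a product law. Both laws in the statement are within $k^2\lambda^{t/2}/2$ of it, by a union bound over longer open paths. For the last claim, require the edge above each vertex to be closed and to produce the desired letter.
\end{proof}

\subsection{Yule tree}\label{sec:yule}
The tree $T$ can be built from $n$ singletons by repeatedly joining a uniformly chosen pair of trees \cite{kingman}. Write $F_k$ for the forest when $k$ trees remain. Their sizes, in random order, form a uniform composition of $n$ into $k$ parts. Given the partition of the leaves, they are independent Yule trees, independent of the later joinings. Two given leaves lie in the same tree with probability at most $2/(k+1)$, and the sum of the squared sizes has mean at most $2n^2/k$.

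Write $|x|$ for the number of living descendants of cell $x$. Put
\[
\bar h=\lceil12\log n\rceil,\qquad \Delta=\left\lceil\frac{\log n}{(\log\log n)^{1/2}}\right\rceil,\qquad \zeta=(\log n)^{-2}.
\]
Call a tree \emph{balanced} if its height is at most $\bar h$, and $|y|\le\zeta|x|$ whenever $y$ is $\Delta$ generations below $x$.

\begin{lemma}\label{balanced}
The Yule tree is balanced with probability at least $1-1/n$.
\end{lemma}
\begin{proof}
Given $|x|\ge2$, a daughter's size is uniform on $\{1,\dots,|x|-1\}$, so its ratio to $|x|$ has $s$th moment at most $2/(s+1)$. Thus some cell $k$ generations below $x$ has size at least $u|x|$ with probability at most $u^{-s}(4/(s+1))^k$. For the height take $u=1/n$, $s=11$ and $k=\bar h$. For the second condition take $u=\zeta$, $s=\lceil\sqrt{\log n}\rceil$ and $k=\Delta$, and sum over the fewer than $2n$ cells.
\end{proof}

\subsection{Capacity}
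Run one site on the infinite binary tree. Below each daughter of the root, observe the $2^h$ letters at depth $h$. Each observed letter is independently kept with probability $\kappa$ and otherwise resampled uniformly. Let $\Gamma_h(\kappa)$ be the mutual information between the two sets of observations. Define
\[
\Gamma=\lim_{h\to\infty}\Gamma_h(1),\qquad
\Gamma_*=\inf_{0<\kappa\le1}\limsup_{h\to\infty}\Gamma_h(\kappa).
\]
By data processing, $\Gamma_h(1)$ decreases in $h$, and $\Gamma_*\le\Gamma$. We call $\Gamma$ the \emph{capacity} of a site.

\section{Main results}\label{sec:main}
The first result says that below capacity nothing is learned about typical relationships. We read $1/0$ as $\infty$.

\begin{theorem}\label{thm:few}
If $\limsup_{n\to\infty} L/\log n<1/\Gamma$, then $p^*\to1/3$.
\end{theorem}

The second says that almost everything is learned soon afterwards.

\begin{theorem}\label{thm:enough}
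Suppose that $2\lambda^2>1$ and $\liminf_{n\to\infty} L/\log n>1/\Gamma_*$. There are $\delta>0$, an estimator $T'$ of the tree, and a random set $G$ of living cells such that
\[
T'[G]=T[G]\qquad\text{and}\qquad\Pp[\ell\notin G]\le n^{-\delta}\quad\text{for }\ell=1,\dots,n.
\]
In particular $p^*\to1$, and $|G|\ge n-n^{1-\delta/2}$ with probability tending to one.
\end{theorem}

To compare the constants, write $J(u)$ for the mutual information between a uniform letter and a copy which is kept with probability $u$ and otherwise resampled.

\begin{prop}\label{prop:cap}
Suppose that $2\lambda^2>1$. Then
\[
0<J\big((2\lambda-\lambda^{-1})^2\big)\le\Gamma_*\le\Gamma\le J(\lambda^2).
\]
Moreover $\Gamma_*=\Gamma$ if $q=2$, or if $(q+7)^2(1-\lambda^2)<8\lambda^2$.
\end{prop}

\begin{cor}\label{cor:sharp}
Suppose that $q=4$ and $\mu\le0.023$, or that $q=2$ and $2\lambda^2>1$. If $L/\log n\to c$, then
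\[
p^*\to\begin{cases}1/3,& c<1/\Gamma;\\ 1,& c>1/\Gamma.\end{cases}
\]
\end{cor}

\begin{remark}
When $q=2$ and $2\lambda^2\le1$, distant letters carry no information about the root \cite{brz,ekps}. Then $\Gamma=0$, and by Theorem \ref{thm:few} no multiple of $\log n$ suffices. A recent computer-assisted preprint \cite{openai} gives the same loss of information for $q=4$. We do not use it.
\end{remark}

\begin{remark}
Recovering all of $T$ can be far harder. The tree has about $n/6$ cells with exactly three living descendants \cite{devroye}. Each has one daughter that divides. With probability $(1-\mu)^L$, independently, that daughter is born without a mutation. The three genomes are then exchangeable, and their outgroup can only be guessed. So the chance of recovering $T$ tends to zero if $n(1-\mu)^L\to\infty$. For $q=4$ and $\mu=0.01$ this rules out $L\le99\log n$, while Proposition \ref{prop:cap} gives $0.78<1/\Gamma<0.92$. As $\mu\downarrow0$ the threshold $\Gamma^{-1}\log n$ approaches $\log_qn$, the length needed merely to give the cells distinct genomes.
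\end{remark}

\section{Generalisations}\label{sec:gen}
\subsection{Model and notation}
Now let cells divide at rate $\alpha$ and die at rate $\beta\in(0,\alpha)$. The population is observed at time $t$, conditioned to have at least three living cells. Write $n=e^{(\alpha-\beta)t}$ for its unconditioned mean size. The tree $T$ consists of the living cells and their ancestors, so a vertex may have just one daughter in $T$. Everything else is as in Section \ref{sec:model}. Put
\[
\gamma=\frac{2\log\lambda}{\log(\beta/\alpha)}>0.
\]

\subsection{Results}
\begin{theorem}\label{thm:death}
Let $\epsilon>0$ and $t\to\infty$.
\begin{enumerate}
\item If $L\le(\log n)^{1+\gamma-\epsilon}$, then $p^*\to1/3$.
\item If $2\alpha\lambda^2>\alpha+\beta$ and $L\ge(\log n)^{1+\gamma+\epsilon}$, then for every fixed $m$ the tree $T[\{1,\dots,m\}]$ can be recovered with probability tending to one, using a number of arithmetic operations polynomial in $n$. In particular $p^*\to1$.
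\end{enumerate}
\end{theorem}

The theorem holds for every $q$. The condition in Part 2 is the Kesten--Stigum condition, since a cell has $2\alpha/(\alpha+\beta)$ daughters on average. The exponent has a simple meaning. A typical lineage contains a run of about $k=\log\log n/\log(\alpha/\beta)$ divisions whose side branches all die out. Seeing across this run requires $L\lambda^{2k}$ to be of order $\log n$.

\subsection{Open problems}
We expect that $\Gamma_*=\Gamma$ for $q=4$ whenever $2\lambda^2>1$. This would follow from uniqueness of the nontrivial belief propagation fixed point, a problem studied in \cite{mns,yp,gp}. It is also open whether the threshold of Corollary \ref{cor:sharp} can be reached in polynomial time, and how selection changes it.

\section{Too few sites}\label{sec:few}
Here we prove Theorem \ref{thm:few}. We reveal the recent part of the tree to the observer, and show that the revealed families look almost independent of one another.

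Extra sites can only help, so assume $L=\lfloor c\log n\rfloor$ with $c\Gamma<1$. Fix $h$ and $\epsilon>0$ with $c\Gamma_h(1)<1-2\epsilon$. Call a rooted tree \emph{shallow} if it has a leaf at depth less than $h$. Put $N=\lceil ne^{-\sqrt{\log n}}\rceil$, and call the trees of $F_N$ \emph{families}.

\begin{lemma}\label{lem:KL}
Fix $m\le N$ families, $b$ of them shallow. Let $Q$ be the law of their leaf genomes when their roots have independent uniform genomes. Let $P$ be the law when they are joined at random into one tree, as in Section \ref{sec:yule}, with a uniform root genome. Then
\[
\KL(P\|Q)\le CN/\log n+b(\log n)^C.
\]
\end{lemma}
\begin{proof}
Put $j=\lceil3\log\log n/\log(1/\lambda)\rceil$ and $k_0=\lceil N2^{-j}(\log n)^{-2}\rceil$. Then $N/k_0\le(\log n)^C$. Since $P/Q\le q^{mL}$, we may assume $m>k_0$.

Let $f=\log(P/Q)$. Given its mother's genome, a family's likelihood ratio against $Q$ lies in $[(1-\lambda)^L,q^L]$. Hence changing the data of one family changes $f$ by at most $CL$. Also $\E_Qf\le0$, so $\KL(P\|Q)\le\E_Pf-\E_Qf$. Let $Q_k$ be the law obtained by stopping the joinings at $k$ trees, with independent uniform roots. Thus $Q_m=Q$.

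First compare $P$ with $Q_{k_0}$. Use the same joinings, open edges and resampled letters inside the $k_0$ trees. At most $k_02^j$ families have depth less than $j$ in these trees. Any other family has different data under the two laws with probability at most $L\lambda^j$. Therefore
\[
\E_Pf-\E_{Q_{k_0}}f\le CL(k_02^j+NL\lambda^j)\le CN/\log n.
\]

Next compare $Q_{k-1}$ with $Q_k$, for $k_0<k\le m$. Condition on the forest of $k$ trees. Let tree $a$ contain $t_a$ families and have data $X_a$. Expectations below are under $Q_k$, for which the $X_a$ are independent. Let $Z_{ab}$ be the likelihood ratio for joining trees $a$ and $b$, and put
\[
f_{ab}=\E[f|X_a,X_b]-\E[f|X_a]-\E[f|X_b]+\E f.
\]
Since $\E[Z_{ab}|X_a]=\E[Z_{ab}|X_b]=1$, the conditional increment of the mean of $f$ is the average over pairs of $\E[Z_{ab}f_{ab}]$. We have $|f_{ab}|\le CL\min(t_a,t_b)$. Orthogonality and the Efron--Stein inequality give
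\[
\sum_{a<b}\E f_{ab}^2\le\operatorname{Var}f\le CL^2\sum_at_a^2.
\]

Split according to whether $Z_{ab}\le n^{1-\epsilon}$. On that event $\E[Z_{ab}^2;Z_{ab}\le n^{1-\epsilon}]\le n^{1-\epsilon}$. By Cauchy--Schwarz, and averaging over the forest, its contribution is at most
\[
CL\sqrt{n^{1-\epsilon}m^2/k^3}\le n^{-\epsilon/2+o(1)}.
\]
The other event contributes at most $CL\min(t_a,t_b)$ times its probability under the joined law. If neither tree is shallow, $\log Z_{ab}$ is then a sum of $L$ bounded independent terms, each with mean at most $\Gamma_h(1)$. By Hoeffding's inequality the probability is at most $n^{-\epsilon'}$ for some $\epsilon'>0$. The average of $\min(t_a,t_b)$ is at most $N/k_0$, so these pairs contribute $n^{-\epsilon'+o(1)}$. Finally, a shallow tree contains a shallow family. Pairs involving a shallow tree therefore contribute at most $CLm/k^2$ for each shallow family. Summing over $k>k_0$ completes the proof.
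\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:few}]
Let $u=(N/n)^{1/(h+2)}$. A uniformly chosen family has size less than $un/N$ with probability at most $u$. A given daughter has less than a fraction $u$ of her mother's size with probability at most $2u$. Outside these events for the first $h$ generations, all cells in those generations have size at least $1/u>1$. So the expected number of shallow families is at most $CuN$, and $u$ is smaller than every power of $1/\log n$.

Condition on $F_N$ and fix an integer $r$. Let $\mathcal G$ record how the families are partitioned among the trees of $F_r$, and how those trees are later joined. Let $V$ list the genomes of their $r$ roots and of the founder. Given $(\mathcal G,V)$ the $r$ trees are independent. Conditioning on a root genome raises the mean relative entropy by at most $L\log q$. Lemma \ref{lem:KL} therefore gives
\[
\MI(\mathcal G,V;\text{leaf genomes}\mid F_N)=o(N).
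\]

Arrange the families at random into $\lfloor N/3\rfloor$ disjoint triples, with outgroups $O_1,O_2,\dots$. By exchangeability these are independent and uniform. Each is determined by $\mathcal G$ unless its triple lies in one tree of $F_r$. Hence
\[
\sum_j\MI(O_j;X\mid F_N)\le\MI\big((O_j)_j;X\mid F_N\big)\le o(N)+\frac{N\log3}{r+1}.
\]
As $r$ is arbitrary, the information about the outgroup of a uniform triple of families tends to zero. By Pinsker's inequality, the best guess of that outgroup has an advantage over $1/3$ which tends to zero in mean square.

Three random cells lie in distinct families with probability tending to one. They select families with weights proportional to the sizes $n_a$. The variables $Nn_a/n$ have bounded moments, so by Cauchy--Schwarz the weighted advantage also tends to zero.
\end{proof}

\section{Enough sites}\label{sec:enough}
Here we prove Theorem \ref{thm:enough}. The estimator $T'$ is a sample from the posterior distribution. Together with the data it has the same law as $T$, so whatever is likely for the true tree is also likely for the estimate.

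The proof is long, and we begin with an outline. In Subsection \ref{sec:msg} each subtree is given a \emph{message}, a linear estimate of its root genome. Subsection \ref{sec:tame} collects likely properties of one tree, and Subsection \ref{sec:match} defines the places where two trees disagree. The main step is Subsection \ref{sec:count}. If disagreements are locally bounded in number, then their number is at most a universal constant, since otherwise distant parts of $T'$ would share too much information. That step needs nearly equal subtrees to send nearly equal messages. This is not automatic, because $T'$ depends on the data, and it is proved in Subsection \ref{sec:loo} by leaving out one site at a time. Subsection \ref{sec:lineage} then follows a typical lineage.

We condition the Yule prior on being balanced, at a cost of $1/n$ in probability, and attach leaf $0$. Fix $\iota$ and $c$ with
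\[
1/\Gamma_*<1/\iota<c<\liminf L/\log n.
\]
Sites may be discarded, so we work with $c\log n\le L\le2c\log n$. Besides $\Delta$ we use the scales
\[
\Lambda=\log n/(\log\log n)^{1/4},\qquad D=\lceil\sqrt{\log n}\rceil.
\]
Thus $\log\log n\ll D\ll\Delta\ll\Lambda\ll\log n$, and a ball of radius $O(\Lambda)$ has $n^{o(1)}$ vertices.

\subsection{Branches and messages}\label{sec:msg}
Deleting an edge leaves two \emph{branches}, each rooted at its end of the edge. The other end is the branch's \emph{stem}. A branch is either a leaf or has two daughter branches $x0,x1$. This defines descendants and their depths, and we count a branch as its own descendant. Distances between branches are distances between roots. A \emph{clade} is a branch not containing leaf $0$, so clades correspond to cells. The \emph{cut} of $x$ at depth $k$ consists of its descendants at depth $k$ and its leaves at smaller depth.

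Put $p=1/\log_2(2\lambda)\in(1,2)$ and $\tau=(2\lambda^2)^{-1/2}<1$. Let $w_x(\ell)=(2\lambda)^{-d(x,\ell)}$ for leaves $\ell$ of $x$, and $w_x(\ell)=0$ for other leaves. Then $w_x(\ell)^p=2^{-d(x,\ell)}$ defines a probability vector, and
\begin{equation}\label{rec}
w_x=(w_{x0}+w_{x1})/(2\lambda).
\end{equation}
At each site, the message and its truncations are
\[
m(x)=\sum_\ell w_x(\ell)\sigma(\ell),\qquad m^k(x)=\sum_{y}(2\lambda)^{-d(x,y)}\sigma(y),
\]
where $y$ ranges over the cut at depth $k$. Both have conditional mean $\sigma(x)$ given $\sigma(x)$. For arrays indexed by sites, $\langle\cdot,\cdot\rangle$ is the scalar product averaged over sites, and $\|\cdot\|$ is the associated norm.

\begin{lemma}\label{subg}
At one site, $\E\exp\big(|m(x)-m^k(x)|^2/(C\tau^{2k})\big)\le2$. Moreover, for a balanced tree and any fixed real vector $a$,
\[
\Pp\Big[\Big|\sum_\ell a(\ell)\sigma(\ell)\Big|>u\Big]\le C\exp\Big(-\frac{u^2}{C\bar h\|a\|_p^2}\Big).
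\]
\end{lemma}
\begin{proof}
Root the tree and reveal the letters outwards. The innovations $\xi(y)=\sigma(y)-\lambda\sigma(\text{mother of }y)$, with $\xi=\sigma$ at the root, are martingale differences of length at most $2$. We have
\begin{equation}\label{innov}
\sum_\ell a(\ell)\sigma(\ell)=\sum_ya_y\xi(y),\qquad a_y=\sum_{\ell\text{ below }y}a(\ell)\lambda^{d(y,\ell)}.
\end{equation}
By Azuma's inequality this sum is sub-Gaussian with variance proxy $C\sum_ya_y^2$. In $m(x)-m^k(x)$ only descendants at depths $j>k$ appear, with coefficients $(2\lambda)^{-j}$. Their squares sum to at most $\sum_{j>k}\tau^{2j}$, which gives the first claim.

For the second, root at the founder and set aside the term of leaf $0$, which is at most $\|a\|_p$. Since $\lambda=2^{-(1-1/p)}$, H\"older's inequality bounds $|a_y|$ by the $p$-norm of $a$ restricted to the clade $y$. As $p\le2$, each generation contributes at most $\|a\|_p^2$ to $\sum_ya_y^2$.
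\end{proof}

\begin{lemma}\label{info}
There are $h$ and $\eta_0>0$ with the following property. For a non-leaf clade $x$ of any tree, let $Z_0$ and $Z_1$ list the one-site messages of the cuts at depth $h$ of $x0$ and $x1$. Suppose $(\tilde Z_0,\tilde Z_1)$ can be coupled with $(Z_0,Z_1)$ so that corresponding entries satisfy $\E\min(1,|\tilde m-m|)\le\eta_0$. Then $\MI(\tilde Z_0;\tilde Z_1)\ge\iota$.
\end{lemma}
\begin{proof}
By Lemma \ref{subg} we can fix $M\ge2\sup_y\E|m(y)|^2$. Let $\psi(m)=m/\max(M,|m|)$. Convert a message into the letter $e_a$ with probability $(1+e_a\cdot\psi(m))/q$. By symmetry, the result is a copy of $\sigma(y)$ kept with probability
\[
\frac{\E[\sigma(y)\cdot\psi(m(y))]}{q-1}\ge\frac1{2M(q-1)}=:\kappa.
\]
Add noise to make this probability exactly $\kappa$. Choose $h$ with $\Gamma_h(\kappa)>\iota$. At a leaf of depth less than $h$ the message is the true letter. There we simulate descendants down to depth $h$ and add the noise, extending this rule to all vectors in a Lipschitz way.

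These randomised maps turn $Z_0$ and $Z_1$ into the two observations that define $\Gamma_h(\kappa)$. They are uniformly Lipschitz in total variation. Applied to $(\tilde Z_0,\tilde Z_1)$ they give a law within $C\eta_0$ of that fixed law on a finite set. Continuity of mutual information and data processing complete the proof.
\end{proof}

\subsection{Tame trees}\label{sec:tame}
By Lemma \ref{subg}, Chernoff's bound and a union bound, there is $C_1$ such that $\E|m(x)-m^k(x)|\le C_1\tau^k$ at each site, and with probability at least $1-n^{-3}$,
\begin{equation}\label{T1}
\|m(x)-m^k(x)\|\le C_1\tau^k\quad\text{for all branches }x\text{ and all }k\ge0.
\end{equation}
In particular $\|m(x)\|\le C_1+1$.

Call a pair of vertices, possibly equal, \emph{typical} if the letters within distance $k_1+h+1$ of them have an empirical law over sites within $\epsilon_1$ of their true law, in total variation. Put $\epsilon_2=\lambda^4(1-\lambda)/10$. Choose $k_1$ large, and then $\epsilon_1$ and $\eta<1/10$ small, so that:
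\begin{enumerate}
\item[(a)] $2C_1\tau^{k_1}+\epsilon_1+\eta\le\eta_0$ and $2(C_1+1)\eta\le\epsilon_2$;
\item[(b)] under (\ref{T1}), branches $x,y$ whose roots form a typical pair have $\langle m(x),m(y)\rangle$ within $\epsilon_2$ of $\E[m^{k_1}(x)\cdot m^{k_1}(y)]$;
\item[(c)] $(2\lambda)^{-j-1}\le2\eta$ implies $\lambda^{j-4k_1}\le\epsilon_2$.
\end{enumerate}
The expectation in (b) equals $\lambda^{d(x,y)}$ for disjoint branches, and is always at most $\lambda^{d(x,y)-4k_1}$.

\begin{lemma}\label{cover}
For each $r$ there is $s(r)$ such that the following holds with probability at least $1-n^{-3}$. In every union of $r$ balls of radius $\Lambda$, some set of at most $s(r)$ vertices meets every atypical pair.
\end{lemma}
\begin{proof}
If no set of $2M$ vertices suffices, the union contains $M$ disjoint atypical pairs. For each there is an event $E_j$, concerning nearby letters, whose empirical frequency exceeds its probability by $\epsilon_1$. There are $n^{r+o(1)}$ choices of pairs and events.

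Fix a choice, and let $Z=M^{-1}\sum_j(1_{E_j}-\Pp[E_j])$ at one site. Lemma \ref{decouple} gives $\operatorname{Var}Z\le C2^t/M+C\lambda^{t/2}$ for every $t$, so the variance tends to zero as $M\to\infty$. Since $|Z|\le1$, we have $\E e^{uZ}\le1+e^u\operatorname{Var}Z$. Choose $u$ large and then $M$ large. The average of $Z$ over sites then exceeds $\epsilon_1$ with probability at most $(2e^{-u\epsilon_1})^L\le n^{-r-4}$.
\end{proof}

Let $k_2$ be a constant, to be fixed later. A \emph{spread system} is a list of nonempty vertex sets $G_1,\dots,G_r$ of total size at most $k_2$. Each has diameter at most $\Lambda$, and their mutual distances are at least $\Delta/2$. Write $\hat H(G)$ for the entropy of the empirical law of the letters on $G$. The system's \emph{shared information} is
\[
\Theta=\sum_j\hat H(G_j)-\hat H\Big(\bigcup_jG_j\Big).
\]
Under the product of the marginal laws, the method of types gives $\Pp[\Theta\ge u]\le e^{-Lu+o(L)}$. By Lemma \ref{decouple} the true one-site law is at most $1+o(1)$ times that product, so the same bound holds for the true law. There are $n^{r+o(1)}$ systems with $r$ sets. So with probability $1-n^{-3+o(1)}$,
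\begin{equation}\label{T3}
\Theta\le(r+3)/c\quad\text{for every spread system with }r\text{ sets}.
\end{equation}
Put
\[
r_0=\left\lceil\frac{(1+s(1))\iota+3/c}{\iota-1/c}\right\rceil.
\]
A tree with its letters is \emph{tame} if it satisfies (\ref{T1}), (\ref{T3}), and the conclusion of Lemma \ref{cover} for $r=1$ and $r=r_0$. This has probability $1-n^{-3+o(1)}$.

Near one lineage more is true. Call a living cell \emph{quiet} if two conditions hold. First, all pairs of vertices within $2\Lambda$ of its lineage are typical. Second, $\Theta<(r-1)\iota$ for every spread system with $r\ge2$ sets, one of which is within $\Lambda$ of its lineage. There are $n^{o(1)}$ such pairs and $n^{r-1+o(1)}$ such systems. Since $c\iota>1$, there is $\delta_0>0$ with
\begin{equation}\label{quiet}
\Pp[\ell\text{ is not quiet}]\le n^{-\delta_0}\quad\text{for each }\ell.
\end{equation}

\subsection{Comparing two trees}\label{sec:match}
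Given the leaf genomes, draw $(T',\sigma')$ from the posterior law of the tree and all its letters, independently of $(T,\sigma)$. Primes will refer to this copy.

Distinct branches $x,y$ of one tree satisfy $\|w_x-w_y\|_p>1/5$. Indeed $w_y\le w_x/(2\lambda)$ on a set of $w_x^p$-mass at least $1/2$. If $x$ is a leaf, take that leaf. If the roots coincide, take the daughter of $x$ outside $y$. Otherwise take a daughter of $x$ that avoids the root of $y$. The norm is thus at least $(2\lambda)^{-1}(1-(2\lambda)^{-1})>1/5$.

Say that branches $x$ of $T$ and $x'$ of $T'$ \emph{match} if $\|w_x-w'_{x'}\|_p<1/10$. Each branch has at most one match, written $\phi(x)$, and each leaf matches itself. The match of a clade need not be a clade. Define
\[
e(x,x')=\|w_x-w'_{x'}\|_p+\|m(x)-m'(x')\|,\qquad e(x)=e(x,\phi(x)).
\]
For tame trees $e\le C_2:=2C_1+4$. By (\ref{rec}), for either pairing of the daughters,
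\begin{equation}\label{erec}
e(x,x')\le\big(e(x0,x'0)+e(x1,x'1)\big)/(2\lambda).
\end{equation}

A branch is \emph{regular} if it is a leaf, or if it has a match whose daughters match its own daughters. The \emph{window} $W(x)$ is the set of descendants of $x$ at depth at most $3\Delta$. A clade is \emph{clear} if its descendants at depth at most $\Delta$ are all regular.

\begin{lemma}\label{clear}
Let $z$ be a clear clade. Suppose that the window of each descendant of $z$ contains at most a constant number of irregular clades. Then $\|w_z-w'_{\phi(z)}\|_p\le2^{-\Delta/2}$.
\end{lemma}
\begin{proof}
At depth $j>\Delta$ there are at most $C2^{j-\Delta}$ irregular clades, each of $w_z^p$-mass $2^{-j}$. Their total mass is at most $C\bar h2^{-\Delta}$. Any leaf of $z$ outside them has the same weight in $w_z$ and $w'_{\phi(z)}$. Hence $\|w_z-w'_{\phi(z)}\|_p^p\le2C\bar h2^{-\Delta}$, and $p<2$.
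\end{proof}

\begin{lemma}\label{test}
Suppose both trees are tame. Let $y,z$ be disjoint clades with $d(y,z)\le4$ and $e(y),e(z)\le\eta$. Suppose their roots form a typical pair in $T$, and the roots of their matches form a typical pair in $T'$. Then $\phi(y)$ and $\phi(z)$ are disjoint and at distance $d(y,z)$.
\end{lemma}
\begin{proof}
Let $j$ be the distance between the matches. By (a) and (b), the expectation in (b) for the matches is within $3\epsilon_2$ of $\lambda^{d(y,z)}$. If they are disjoint, this forces $j=d(y,z)$.

Otherwise they have a common descendant at depth at most $j+1$ in both. Then $\|\min(w'_{\phi(y)},w'_{\phi(z)})\|_p\ge(2\lambda)^{-j-1}$. This norm is at most $2\eta$, because $w_y$ and $w_z$ have disjoint supports. By (c) the expectation is at most $\epsilon_2$, a contradiction.
\end{proof}

\subsection{Counting irregular clades}\label{sec:count}
Put $s=s(1)+3s(r_0)$. Choose $k\ge3$ with $sC_2(2\lambda)^{1-k}\le\eta/2$, and put
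\[
K=sk+1,\qquad R=s(K+1),\qquad \epsilon_n=3\cdot2^{-\Delta/8}.
\]
None of $s$, $k$, $K$, $R$ depends on $k_2$.

\begin{prop}\label{boot}
For a suitable $k_2$ the following holds. Suppose both trees are tame, and let $x$ be a clade of $T$. Suppose that every descendant $y$ of $x$ has at most $2R+1$ irregular clades in $W(y)$, and has $e(y)\le\epsilon_n$ if it is clear.
\begin{enumerate}
\item Then $W(x)$ contains at most $R$ irregular clades.
\item Suppose also that $x$ contains a cell $\ell$ which is quiet in both trees, and has a clear daughter whose match is a clade containing $\ell$. Then $W(x)$ contains no irregular clade.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: patches.} Let $j\ge1$ be a constant, and suppose a descendant $y$ of $x$ has no irregular descendant at depth less than $j$. All but $2R+1$ members of its cut at depth $j$ are clear. So (\ref{erec}) gives
\[
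e(y)\le(2R+1)C_2(2\lambda)^{-j}+2^j\epsilon_n.
\]
Choose $g>h$ so large that $2^{g-1}>2R+1$ and, with $g'=(2R+1)(g+1)$,
\[
(g'+1)\big[(2R+1)C_2(2\lambda)^{h-g}+C_1\tau^g\big]\le\eta/4.
\]
Call a clade \emph{sound} if it has no irregular descendant at depth at most $g$. Follow each path down from $y$ to its first sound clade. The clades visited form the \emph{patch} $P(y)$, and the sound ones form its boundary $B(y)$.

A patch has at most $g'$ unsound members. Otherwise we could pick $g'+1$ of them at depth at most $g'$, while each irregular clade of $W(y)$ accounts for at most $g+1$. So $|B(y)|\le g'+1$, and
\begin{equation}\label{patch}
\sum_{b\in B(y)}\big(e(b)+C_1\tau^g\big)\le\eta/2.
\end{equation}
Likewise $e(z)+C_1\tau^g\le\eta/2$ when $z$ is at depth at most $h$ below a sound clade.

Let $\mathcal H$ be the union of the patches $P(y)$ over $y\in W(x)$. It is connected, has depth at most $3\Delta+g'$, and contains both daughters of each unsound member. The clades down to depth $3\Delta+g'+g$ are covered by boundedly many windows, so $\mathcal H$ has boundedly many unsound members. Its sound members therefore form boundedly many connected components. Call the highest member of a component its \emph{top}.

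\emph{Step 2: the matches lie in few places.} Link two sound members of $\mathcal H$ if their matches are within distance $\Delta$ in $T'$. Call the resulting classes \emph{groups}, and let $r$ be their number. A sound mother and her daughter have adjacent matches. So each component lies within one group, and the matches of a group form a set of diameter $O(\Delta)$.

Let $G_j$ be the set of vertices of $T'$ within distance $2g$ of the matches of the tops in group $j$. Their total size is bounded by a constant, which we take as $k_2$. Then $G_1,\dots,G_r$ is a spread system in $T'$. We bound its shared information from below.

Begin with each group as a separate block, and visit the unsound members $y$ of $\mathcal H$ from the bottom upwards. By induction $B(y0)$ lies in one block and $B(y1)$ lies in one block. If these blocks differ, merge them.

At the end there is only one block. To see this, assign to each $y\in\mathcal H$ the block containing $B(y)$. An unsound mother has the same block as her daughters, and a sound mother has the same block as a sound daughter. Suppose $y$ is sound and its daughter $y0\in\mathcal H$ is not. The cut of $y0$ at depth $g-1$ contains a leaf or more than $2R+1$ members, so it contains a clear clade. Hence some $b\in B(y0)$ is at depth at most $g$ below $y$. The path to $b$ is regular, so $\phi(b)$ is within $g$ of $\phi(y)$, and $b$ and $y$ are in the same group. As $\mathcal H$ is connected, all its members have the same block.

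There are thus $r-1$ merges. The shared information $\Theta$ is the sum, over merges, of the empirical mutual information between the letters $\sigma'$ on the sets $G_j$ of the two blocks.

Consider a merge at a clade $y$ whose root, paired with itself, is typical in $T$. Let $z$ belong to the cut of $y0$ at depth $h$. If $z\in P(y0)$, approximate $m(z)$ by
\[
\sum_{b\in B(z)}(2\lambda)^{-d(z,b)}m'^{\,g}(\phi(b)).
\]
Otherwise $z$ is at depth at most $h$ below a member of $B(y0)$, and we use $m'^{\,g}(\phi(z))$. By Step 1 and (\ref{T1}) the error has norm at most $\eta$. At each site the approximation is a function of the letters in the block of $B(y0)$. Do the same for $y1$.

Now pick a site uniformly at random. We pass from the approximations to the messages, then to their truncations at depth $k_1$, then to the true law of the truncations, and finally to the true law of the messages. The total error, in the sense of Lemma \ref{info}, is at most $\eta+2C_1\tau^{k_1}+\epsilon_1\le\eta_0$. So this merge contributes at least $\iota$ to $\Theta$.

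By tameness at most $s(1)$ merges occur at atypical roots. With (\ref{T3}) this gives
\[
(r-1-s(1))\iota\le\Theta\le(r+3)/c,
\]
and so $r\le r_0$. In the setting of Part 2 no root is atypical, and some $G_j$ is within $\Lambda$ of the lineage of $\ell$ in $T'$. Since $\ell$ is quiet in $T'$, we get $r=1$.

\emph{Step 3: rebuilding a patch.} Let $U'$ be the union of $r$ balls of radius $\Lambda$ in $T'$, centred at one match from each group. All matches found below are at bounded distance from matches of sound members, so they lie in $U'$. Tameness gives a set of $s(1)$ vertices meeting the atypical pairs within $\Lambda$ of $x$ in $T$, and a set of $s(r_0)$ vertices meeting the atypical pairs in $U'$. Call a member of $\mathcal H$ \emph{special} if its root is in the first set, or if it has a match whose root is in the second. There are at most $s$ special members. In the setting of Part 2 both sets can be taken empty.

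We use the following joining rule. Suppose the daughters of $z$ are not special and $e(z0)+e(z1)\le\eta$. By Lemma \ref{test} their matches are disjoint and at distance $2$, so they are the daughters of one branch of $T'$. By (\ref{erec}), $z$ is regular and $e(z)\le e(z0)+e(z1)$.

Fix $y\in W(x)$. Call a member of $P(y)$ \emph{marked} if it has a special descendant in $P(y)$. By (\ref{patch}) and the joining rule, each unmarked $z$ is regular, with $e(z)\le\sum_{b\in B(z)}e(b)$. This proves Part 2.

For Part 1 it is enough to show that $y$ is regular if $P(y)$ has no special member at depth at most $K$. Indeed at most $s(K+1)=R$ clades of $W(x)$ fail this condition. We may assume $y$ is marked. The marked clades form a tree with at most $s$ tips, all deeper than $K$, and at most $s-1$ forks. So for some $j\in\{1,1+k,\dots,1+(s-1)k\}$ there is no such fork at depths $j,\dots,j+k-1$.

Each marked clade $y_0$ at depth $j$ then begins a descending path $y_0,y_1,\dots,y_k$ such that the sister $z_i$ of $y_i$ is unmarked. We have $d(z_i,z_{i+1})=3$ and $d(z_i,z_{i+2})=4$. By Lemma \ref{test} the corresponding pairs of matches are disjoint and at the same distances. So the stems $v_1,\dots,v_k$ of $\phi(z_1),\dots,\phi(z_k)$ form a path, with the matches hanging off it.

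Let $y_0'$ be the branch rooted at $v_1$ which contains $\phi(z_1)$ and $v_2$. Applying (\ref{erec}) $k-1$ times gives
\[
e(y_0,y_0')\le\sum_ie(z_i)+C_2(2\lambda)^{1-k}.
\]
There are at most $s$ such paths. By (\ref{patch}) and the choice of $k$, the members of $P(y)$ at depth $j$, together with the members of $B(y)$ at smaller depth, all have matches, and their errors sum to at most $\eta$. No member at depth at most $j$ is special. The joining rule now carries us up to $y$, which is therefore regular.
\end{proof}

\subsection{Leaving one site out}\label{sec:loo}
Let $\mathcal E(j)$ be the event that both trees are tame, and that every clade $y$ of $T$ of height at most $j$ has at most $R$ irregular clades in $W(y)$ and, if clear, has $e(y)\le\epsilon_n$. Let $f(L,j)$ be the probability that $\mathcal E(j)$ fails when $L$ sites are used. Clearly $f(L,0)\le n^{-2}$.

\begin{lemma}\label{loo}
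If $L-1\ge c\log n$, then $f(L,j+D)\le Lf(L-1,j)+n^{-2}$.
\end{lemma}
\begin{proof}
For each site $i$, draw a tree $T^{(i)}$ from the posterior given the other sites, using fresh randomness. The pair $(T,T^{(i)})$ has the law of two copies with $L-1$ sites. So, except with probability $Lf(L-1,j)$, the window bound of $\mathcal E(j)$ holds for all these pairs.

Let $\mathcal L_i$ be the set of sums of at most $2^D(2R\Delta+1)$ vectors of the form $(2\lambda)^{-u}w^{(i)}_z$, where $0\le u\le D+\Delta$ is an integer and $z$ is a branch of $T^{(i)}$. Then $\log|\mathcal L_i|\le e^{CD}$. Put $\delta_n=2^{-\Delta/4}$.

We claim that for each clade $x$ of $T$ of height at most $j+D$, some $a\in\mathcal L_i$ has $\|w_x-a\|_p\le\delta_n$. The cut of $x$ at depth $D$ has at most $2^D$ members, each of height at most $j$. From each, follow every path down to the first clade that is clear with respect to $T^{(i)}$, or for $\Delta$ steps. At most $R$ clades in each generation are not clear. So we stop at no more than $2R\Delta+1$ clear clades, and at no more than $R$ others, all at depth $\Delta$. Expand $w_x$ by (\ref{rec}), replace the clear clades by their matches, and drop the others. By Lemma \ref{clear} the error is at most
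\[
2^D\big((2R\Delta+1)2^{-\Delta/2}+R(2\lambda)^{-\Delta}\big)\le\delta_n.
\]

Given $(T,T^{(i)})$, site $i$ is a fresh copy of the chain on $T$. By Lemma \ref{subg}, except with probability $\exp(e^{CD}-1/(C\bar h\delta_n))\le n^{-4}$,
\[
\Big|\sum_\ell(w_x(\ell)-a(\ell))\sigma_i(\ell)\Big|\le\sqrt{\delta_n}
\]
for all branches $x$ of $T$ and all $a\in\mathcal L_i$ with $\|w_x-a\|_p\le2\delta_n$. The same holds for $T'$, because $(T',X,T^{(i)})$ and $(T,X,T^{(i)})$ have the same law. The two trees share their leaf letters. So for every clade $x$ of $T$ of height at most $j+D$, and every branch $x'$ of $T'$,
\begin{equation}\label{transfer}
\|w_x-w'_{x'}\|_p\le\delta_n\quad\Longrightarrow\quad e(x,x')\le\delta_n+2\sqrt{\delta_n}\le\epsilon_n.
\end{equation}

Assume also that both trees are tame, and induct on the height of $x$ up to $j+D$. If all proper descendants of $x$ satisfy the window bound $R$, then $x$ satisfies the bound $2R+1$. By Lemma \ref{clear} and (\ref{transfer}), its clear descendants have $e\le\epsilon_n$. Part 1 of Proposition \ref{boot} then gives the bound $R$ for $x$. Thus $\mathcal E(j+D)$ holds.
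\end{proof}

From now on use $L=\lceil c\log n\rceil+\lceil\bar h/D\rceil$ sites. Iterating Lemma \ref{loo} gives
\begin{equation}\label{allgood}
f(L,\bar h)\le(L+1)^{\lceil\bar h/D\rceil}n^{-2}=n^{-2+o(1)}.
\end{equation}
Let $\mathcal E$ be the event that $\mathcal E(\bar h)$ holds, and also holds with $T$ and $T'$ exchanged.

\subsection{Following a lineage}\label{sec:lineage}
The mutation process is reversible, so a long path might be matched upside down. The shape of the Yule tree rules this out.

\begin{lemma}\label{orient}
On $\mathcal E$, if $W(x)$ contains no irregular clade, then $\phi(x)$ is a clade.
\end{lemma}
\begin{proof}
Let $z$ be a clear clade. An irregular descendant at depth $j>\Delta$ has size at most $\zeta$ times that of its ancestor at depth $j-\Delta$. So at most $\bar hR\zeta|z|\le|z|/2$ leaves of $z$ lie in irregular descendants. The other leaves belong to $\phi(z)$. If $\phi(z)$ is a clade, it is clear too, and by symmetry
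\begin{equation}\label{sizes}
|z|/2\le|\phi(z)|\le2|z|.
\end{equation}

Suppose that $\phi(x)$ contains leaf $0$. Put $y_0=x$, and let $y_{i+1}$ be the daughter of $y_i$ whose match contains $0$. No $y_i$ is a leaf, since leaves match themselves. For $1\le i\le2\Delta$ the sister $z_i$ of $y_i$ is clear, and $\phi(z_i)$ is a clade.

Let $A$ and $B$ be the sums of $|z_i|$ over $i\le\Delta$ and over $\Delta<i\le2\Delta$. Let $A'$ and $B'$ be the same sums for $|\phi(z_i)|$. Since $T$ is balanced, $B\le2\zeta A$. In $T'$ the path runs towards the founder, so $A'\le2\zeta B'$. With (\ref{sizes}) this gives $A\le16\zeta^2A$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:enough}]
On $\mathcal E$, let $G$ be the set of living cells that are quiet in both trees. Otherwise let $G$ be empty. By (\ref{quiet}), (\ref{allgood}) and Lemma \ref{balanced}, $\Pp[\ell\notin G]\le n^{-\delta}$ for some $\delta>0$.

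Let $\ell\in G$ have ancestors $x_0=\ell,x_1,x_2,\dots$ in $T$. We claim that $W(x_i)$ has no irregular clade, and that $\phi(x_i)$ is the $i$th ancestor of $\ell$ in $T'$. This is trivial for $i=0$. If it holds for $i$, then Part 2 of Proposition \ref{boot} shows that $W(x_{i+1})$ has no irregular clade. By Lemma \ref{orient}, $\phi(x_{i+1})$ is a clade, and it has $\phi(x_i)$ as a daughter. This proves the claim.

The same is true with the trees exchanged. So $\phi$ is a bijection between the ancestors of $G$ in the two trees, which preserves mothers and labels. That is, $T'[G]=T[G]$.
\end{proof}

\section{Lineages with cell death}\label{sec:death}
Here we prove Theorem \ref{thm:death}, using three standard facts \cite{an72,gb,cj}. ``With high probability'' means with probability tending to one as $t\to\infty$.

First, the probability $S(u)$ that a cell has living descendants after time $u$ decreases exponentially fast to $1-\beta/\alpha$.

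Second, the number of descendants, divided by $e^{(\alpha-\beta)u}$, converges almost surely, and on survival the limit is exponentially distributed. So the fractions of the population descended from the cells alive at a fixed time $s_0$ converge, and the largest of the limits tends to zero in probability as $s_0\to\infty$. In particular the time and generation at which two sampled lineages split are tight.

Third, the expected number of living cells whose lineage has a given property is $n$ times the probability of that property for the \emph{spine}. The spine divides at rate $2\alpha$, and the sisters born along it found independent ordinary populations. The population size is of order $n$. So a property which holds with high probability for the spine also holds with high probability for the lineage of cell $1$.

\subsection{Hiding behind a long branch}
\begin{proof}[Proof of Part 1 of Theorem \ref{thm:death}]
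Put $k=\lfloor(1-\epsilon')\log t/\log(\alpha/\beta)\rfloor$, with $\epsilon'>0$ so small that $L\lambda^{2k}=o(t)$. Pack $[t/4,3t/4]$ with consecutive intervals $[s_j,s_{j+1}]$ of length $k/(2\alpha)$. Call a cell alive at $s_{j+1}$ \emph{isolated} if it is the only descendant at that time of its ancestor at $s_j$, and is at least $k$ generations below that ancestor.

Along the spine, the sisters born in one interval whose lines do and do not reach its end form independent Poisson numbers. Their means are $k(1-\beta/\alpha)+O(1)$ and $k\beta/\alpha+O(1)$. So the spine is isolated with probability at least $(\beta/\alpha)^k/(C\sqrt k)$, independently over the intervals, whose number is of order $t/k$. Hence with high probability cell $1$ has an isolated ancestor. Let $x^*$ be the latest one, alive at time $s_{j^*+1}$.

Fix $s_0$, and colour cells by their ancestor at time $s_0$. Let $\mathcal A$ be the population's history up to time $t/4$, and let $\omega$ be the colour proportions at that time. Let $E_j$ be the set of isolated cells at $s_{j+1}$ which have no descendants at time $t$. Each cell alive at $s_j$ contributes one member to $E_j$, independently and with a common probability of at least $t^{-C}$. Apply Chebyshev's inequality and the second fact above. With high probability, for all $j$ at once, $E_j$ has colour proportions $\omega+o(1)$ and has at least $n^{1/5}$ members of each colour present at time $t/4$.

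Put $E=E_{j^*}\cup\{x^*\}$. Reveal $j^*$, the history up to $s_{j^*+1}$, the set $E$, and the labelled descendants of all cells outside $E$ alive at that time. Reveal also the labelled subpopulation founded by $x^*$, but not which member of $E$ founded it. Subpopulations founded at a common time are exchangeable, and moving this one within $E$ changes nothing that has been revealed. So $x^*$ is uniform on $E$.

It stays uniform if we also reveal all genomes up to time $s_{j^*}$, and those of the living cells not descended from $x^*$. The remaining data depend on $x^*$ only through its genome. Given $x^*=x$, that genome has a law $Q_x$, obtained by $k_x\ge k$ rounds of mutation from the genome of the ancestor $\bar x$ at time $s_{j^*}$.

Let $E^c$ be the members of $E$ with colour $c$, let $Q^c$ be the average of $Q_x$ over $E^c$, and let $U$ be the uniform law on genomes. Averaging over the ancestral genomes gives
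\[
1+\E\chi^2(Q^c\|U)=\frac1{|E^c|^2}\sum_{x,y\in E^c}\Big(1+(q-1)\lambda^{k_x+k_y+d(\bar x,\bar y)}\Big)^L.
\]
The ancestors $\bar x$ are distinct, so at most $n^{o(1)}|E^c|$ pairs have $d(\bar x,\bar y)\le\sqrt t$. Each such term is at most $e^{qL\lambda^{2k}}=n^{o(1)}$. The other terms are $1+o(1)$. So every $Q^c$ is close to $U$, and the colour and genome of $x^*$ are asymptotically independent.

With high probability cells $2$ and $3$ do not descend from $x^*$, so their colours have been revealed. Thus, given $\mathcal A$, $X$ and those two colours, the colour of cell $1$ has a law within $o(1)$ of $\omega$ in mean total variation. The same holds for cells $2$ and $3$. Given $(\mathcal A,X)$, the three colours are therefore asymptotically independent with the common law $\omega$. When they are distinct, they and $\mathcal A$ determine the outgroup, which by symmetry is then uniform. Finally, the chance that they are not distinct vanishes as $s_0\to\infty$.
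\end{proof}

\subsection{Measuring distances}
For Part 2, attach leaf $0$, keep $L=\lceil(\log n)^{1+\gamma+\epsilon}\rceil$ sites, and put $M=t^{\gamma+\epsilon/2}$.

An \emph{arm} at a vertex $v$ is a nonnegative vector $a$, supported on the leaves of one component of $T\setminus\{v\}$, with $\sum_\ell a(\ell)\lambda^{d(v,\ell)}=1$. Rooting $T$ at $v$, define its \emph{resistance} as $\rho=\sum_{y\ne v}a_y^2$, with $a_y$ as in (\ref{innov}). Then $\sum_\ell a(\ell)\sigma(\ell)$ is sub-Gaussian with variance proxy $C(1+\rho)$.

Resistances can be computed as arms are built. Two arms at $v$ in different directions have a best convex combination, with resistance $(\rho_0^{-1}+\rho_1^{-1})^{-1}$. Dividing such a vector by $\lambda$ gives an arm at a neighbour of $v$ in an unused direction, and changes $\rho$ to $(1+\rho)/\lambda^2$.

A \emph{probe} is a vertex with two arms in different directions. A leaf also counts as a probe: both of its arms are the unit vector at that leaf, with resistance $0$ and no direction. Probes at $v\ne v'$ are \emph{back to back} if no arm of either points towards the other. For an arm $a$ at $v$ and an arm $a'$ at $v'$, put
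\[
\langle a,a'\rangle_T=\sum_{\ell,\ell'}a(\ell)a'(\ell')\lambda^{d(\ell,\ell')}.
\]

\begin{lemma}\label{probe}
Let $j\ge1$. If two probes are back to back at distance $j$, then all four products equal $\lambda^j$. Conversely, if all four lie in $(\lambda^{j+1},\lambda^{j-1})$, then the probes are back to back at distance $j$.
\end{lemma}
\begin{proof}
By the triangle inequality $\langle a,a'\rangle_T\ge\lambda^{d(v,v')}$. If $v\ne v'$, equality holds when neither arm points towards the other vertex. If one does, the product is at least $\lambda^{d(v,v')-2}$. This gives the first claim. For the converse, the inequality shows that $v\ne v'$. Each probe has an arm that does not point towards the other, so $d(v,v')=j$. No arm can then point towards the other probe.
\end{proof}

The observer estimates $\langle a,a'\rangle_T$ by averaging over sites the scalar product of the two linear statistics. The \emph{test} of two probes at distance $j$ is passed if all four estimates are within $(1-\lambda)\lambda^j/3$ of $\lambda^j$. Its \emph{cost} is
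\[
\lambda^{-2j}\max(1+\rho)\max(1+\rho'),
\]
the maxima being over the arms of each probe. Consider a fixed test of cost at most $M$. By Bernstein's inequality and Lemma \ref{probe}, it decides correctly whether the probes are back to back at distance $j$, except with probability $Ce^{-L/(CM)}$. This is smaller than every power of $1/n$.

The algorithm keeps a table of probes, which initially holds the leaves. Every other entry is named by two leaves and a position on the path between them, and holds an arm towards each of these leaves. In each round, perform all tests of cost at most $M$ between entries.

Suppose a test is passed. Let $\ell$ be any leaf naming the first probe and $\ell'$ any leaf naming the second, where a leaf names itself. The path from $\ell$ to $\ell'$ passes through both probes, so we record $d(\ell,\ell')$. For each vertex strictly between the probes, combine and move the arms to obtain a probe there, named by $\ell$, $\ell'$ and its position. For each name and direction keep only an arm of least resistance, breaking ties by a fixed rule. Stop after $n^2$ rounds.

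With high probability fewer than $n^2$ cells are ever born. As long as no test errs, the run is a deterministic function of $T$ and contains polynomially many tests. So with high probability no test errs, and every recorded distance is correct.

Let $T_0$ be the tree formed by some living cells and their ancestors. Call its forks and leaves \emph{nodes}. Give each fork the two downward arms of least resistance supported on $T_0$. Suppose that, for each fork, the test between the next two nodes below it has cost at most $M$. Then induction on height shows the following. For any two leaves of $T_0$, the table eventually has an entry with their names at their last common ancestor, whose arms are at least as good as those from $T_0$. In particular their distance is recorded. It remains to find such a $T_0$ containing the sample.

\subsection{Solid side branches}
Let $K$ be a large integer and $b=\lceil2\lambda^{-2K}\rceil$. Recursively, call a cell of $T$ \emph{solid} if it has a living descendant within $K$ generations, or at least $b$ solid descendants exactly $K$ generations below it. Its \emph{skeleton} is obtained by keeping the path to one such living cell, or the paths to $b$ such solid cells together with their skeletons.

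Splitting the weight equally among the $b$ cells, the resistance of a skeleton is at most $K\lambda^{-2K}$ plus half the largest resistance of the $b$ skeletons below. So it is at most $2K\lambda^{-2K}$. Every vertex of a skeleton is within $2K$ generations above a node. Thus all arms and all test costs inside skeletons are bounded by a constant.

\begin{lemma}\label{solid}
Let $\delta\in(0,1/2)$. For large $K$, a cell with living descendants is solid with conditional probability at least $1-\delta$, whatever its time of birth.
\end{lemma}
\begin{proof}
We follow the method of \cite{pd}. When a cell of $T$ divides at time $t-u$, both daughters belong to $T$ with probability $S(u)/(2-S(u))\ge(\alpha-\beta)/(\alpha+\beta)$. Until it meets a living cell, $T$ therefore dominates a Galton--Watson tree with one or two offspring and mean $2\alpha/(\alpha+\beta)>\lambda^{-2}$. For large $K$, except with probability $\delta/2$, there is a living descendant within $K$ generations or there are at least $4b$ descendants in $T$ at generation $K$.

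Given their birth times, these descendants have independent subtrees. If each is solid with probability at least $1-\delta$, then at least $b$ are solid, except with probability $\delta/2$. The claim follows by induction on $i$ if all cells of $T$ at generation $iK$ are declared solid. Since $T$ is finite, we may let $i\to\infty$.
\end{proof}

\begin{proof}[Proof of Part 2 of Theorem \ref{thm:death}]
Put $k=\lceil(1+\epsilon')\log t/\log(\alpha/\beta)\rceil$ with $0<\gamma\epsilon'<\epsilon/2$, and put $k'=\lceil\log\log t\rceil$. Given the division times of the spine, its sisters are independently solid, each with probability at least $(1-\beta/\alpha)(1-\delta)$. The spine has $O(t)$ divisions. Take $\delta$ small. By a union bound, with high probability each of the $m$ sampled lineages has at least two solid sisters in every $k$ consecutive generations. With high probability each also has two in generations $k'+1,\dots,2k'$, and the lineages all separate before generation $k'$.

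Let $T_0$ consist of the sampled lineages and the skeletons of their solid sisters after generation $k'$. Consider a fork where a skeleton joins a lineage, and let $j$ and $j'$ be the lengths of the next two gaps between nodes down that lineage, with $j'=0$ if the first ends at a leaf. Then $j+j'\le k+1$. Every node at which a skeleton joins has a side arm of bounded resistance. So the test for this fork costs at most
\[
C\lambda^{-2(j+j')}\le Ct^{\gamma(1+\epsilon')}\le M.
\]
At a fork where sampled lineages separate, the cost is at most $e^{Ck'}\le M$. The same bound holds for the test between the top fork and leaf $0$, where we may assume $m\ge2$.

Hence the algorithm records all distances among the leaves $0,1,\dots,m$. These distances determine $T[\{1,\dots,m\}]$.
\end{proof}

\section{Evaluating the capacity}\label{sec:cap}
\begin{proof}[Proof of Proposition \ref{prop:cap}]
On the binary tree, let $\pi_h$ be the posterior law of the root's letter given the noisy letters at depth $h$. Put $b_h=\sum_a\pi_h(a)e_a$, and let $b_h'$ be an independent copy. Computing the likelihood ratio of the two halves gives
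\begin{equation}\label{capformula}
\Gamma_h(\kappa)=\E[F\log F],\qquad F=1+(q-1)\lambda^2\,b_h\cdot b_h'.
\end{equation}

Let $Y$ be the sum of the noisy letters, divided by $\kappa(2\lambda)^h$. Then $\E[Y\cdot b_h]=1$, and
\[
\E|Y|^2\to1+(1-\lambda^2)\sum_{j\ge1}(2\lambda^2)^{-j}=\frac{\lambda^2}{2\lambda^2-1}.
\]
By Cauchy--Schwarz, $\chi_h:=\E|b_h|^2$ satisfies $\liminf\chi_h\ge2-\lambda^{-2}$. A sample from $\pi_h$ is a copy of the root's letter kept with probability $\chi_h$. So data processing gives
\[
J(\lambda^2\chi_h^2)\le\Gamma_h(\kappa)\le J(\lambda^2),
\]
which proves the stated inequalities.

For $q=2$, Yu and Polyanskiy \cite[Theorem 1]{yp} proved that the law of $\pi_h$ converges weakly, to the same limit for every $\kappa>0$. With (\ref{capformula}) this gives $\Gamma_*=\Gamma$.

For general $q$ we use the contraction method of \cite{gp}, with a constant suited to the binary tree. Put
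\[
z(\pi)=\frac1{q-1}\sum_{a\ne a'}\sqrt{\pi(a)\pi(a')},\qquad\tilde\pi=\lambda\pi+\frac{1-\lambda}q.
\]
Then $Z_h=\E z(\pi_h)$ is the Bhattacharyya coefficient between the laws of the observations under two different root letters. Hence $Z_{h+1}=(\E z(\tilde\pi_h))^2$. Cauchy--Schwarz gives $\E z(\tilde\pi_h)\le\sqrt{1-\lambda^2\chi_h}$, whose limit superior is at most $\sqrt{2-2\lambda^2}$.

Let $s_a=\sqrt{\pi(a)}$, let $v$ have sum zero, and put $x_a=v_a/\pi(a)$. The second derivative of $z$ in direction $v$ is $-\mathcal Q(\pi,v)/(2q-2)$, where
\[
\mathcal Q(\pi,v)=\Big(\sum s_a\Big)\Big(\sum s_ax_a^2\Big)-\Big(\sum s_ax_a\Big)^2.
\]
Since $\sum s_a^2x_a=0$, we have $\sum s_ax_a=\sum s_a(1-us_a)x_a$ for every $u$. Cauchy--Schwarz with $u=1/\sum s_a^3$ gives
\begin{equation}\label{hess}
\mathcal Q(\pi,v)\ge\frac{\sum v_a^2\pi(a)^{-3/2}}{\sum s_a^3}\ge|v|^2.
\end{equation}
Write $\tilde s_a=\sqrt{\tilde\pi(a)}$. Using $\tilde\pi\ge\lambda\pi$ twice, together with (\ref{hess}),
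\[
\mathcal Q(\tilde\pi,\lambda v)\le\lambda^{1/2}\Big(\sum\tilde s_a\Big)\sum v_a^2\pi(a)^{-3/2}
\le\lambda^{-1}\Big(\sum\tilde s_a\Big)\Big(\sum\tilde s_a^3\Big)\mathcal Q(\pi,v).
\]
Moreover
\[
\Big(\sum\tilde s_a\Big)\Big(\sum\tilde s_a^3\Big)-1=\sum_{a<a'}\tilde s_a\tilde s_{a'}(\tilde s_a-\tilde s_{a'})^2\le\frac18\sum_{a<a'}(\tilde s_a^2+\tilde s_{a'}^2)^2\le\frac{q-1}8.
\]
So $\pi\mapsto Az(\pi)-z(\tilde\pi)$ is concave for $A=(q+7)/(8\lambda)$.

Use a superscript $\circ$ for the case $\kappa=1$. Then $\pi_h$ is a conditional expectation of $\pi_h^\circ$, and Jensen's inequality gives
\[
0\le Z_{h+1}-Z_{h+1}^\circ\le2A\,\E z(\tilde\pi_h)\,(Z_h-Z_h^\circ).
\]
If $(q+7)^2(1-\lambda^2)<8\lambda^2$, then $2A\sqrt{2-2\lambda^2}<1$, and so $Z_h-Z_h^\circ\to0$. By (\ref{hess}), $z$ is strongly concave, so $\E|\pi_h-\pi_h^\circ|^2\to0$. Now (\ref{capformula}) gives $\Gamma_h(\kappa)\to\Gamma$ for every $\kappa>0$.
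\end{proof}

For $q=4$ the condition reads $\lambda^2>121/129$, which holds when $\mu\le0.023$. Corollary \ref{cor:sharp} therefore follows from Theorems \ref{thm:few} and \ref{thm:enough}.

\begin{thebibliography}{99}
\bibitem{an} K. An, S. Prillo, W. Wu, et al. Tree reconstruction guarantees from CRISPR-Cas9 lineage tracing data using Neighbor-Joining. \emph{Genome Res.} 36, 2026.
\bibitem{an72} K. B. Athreya and P. E. Ney. \emph{Branching Processes}. Springer, 1972.
\bibitem{brz} P. M. Bleher, J. Ruiz and V. A. Zagrebnov. On the purity of the limiting Gibbs state for the Ising model on the Bethe lattice. \emph{J. Stat. Phys.} 79, 1995.
\bibitem{chan} C. Chan, A. Al-Bashabsheh, J. B. Ebrahimi, T. Kaced and T. Liu. Multivariate mutual information inspired by secret-key agreement. \emph{Proc. IEEE} 103, 2015.
\bibitem{ca} D. Cheek and T. Antal. Genetic composition of an exponentially growing cell population. \emph{Stochastic Process. Appl.} 130, 2020. arXiv:1905.12355.
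\bibitem{cj} D. Cheek and S. G. G. Johnston. Ancestral reproductive bias in branching processes. \emph{J. Math. Biol.} 86, 2023.
\bibitem{dmr} C. Daskalakis, E. Mossel and S. Roch. Evolutionary trees and the Ising model on the Bethe lattice: a proof of Steel's conjecture. \emph{Probab. Theory Related Fields} 149, 2011.
\bibitem{devroye} L. Devroye. Limit laws for local counters in random binary search trees. \emph{Random Structures Algorithms} 2, 1991.
\bibitem{dwxy} J. Ding, Y. Wu, J. Xu and D. Yang. The planted matching problem: sharp threshold and infinite-order phase transition. \emph{Probab. Theory Related Fields} 187, 2023.
\bibitem{ekps} W. Evans, C. Kenyon, Y. Peres and L. J. Schulman. Broadcasting on trees and the Ising model. \emph{Ann. Appl. Probab.} 10, 2000.
\bibitem{gb} H.-O. Georgii and E. Baake. Supercritical multitype branching processes: the ancestral types of typical individuals. \emph{Adv. Appl. Probab.} 35, 2003.
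\bibitem{gp} Y. Gu and Y. Polyanskiy. Uniqueness of BP fixed point for the Potts model and applications to community detection. \emph{COLT}, 2023. arXiv:2303.14688.
\bibitem{kingman} J. F. C. Kingman. The coalescent. \emph{Stochastic Process. Appl.} 13, 1982.
\bibitem{kuipers} J. Kuipers, K. Jahn, B. J. Raphael and N. Beerenwinkel. Single-cell sequencing data reveal widespread recurrence and loss of mutational hits in the life histories of tumors. \emph{Genome Res.} 27, 2017.
\bibitem{mhr} R. Mihaescu, C. Hill and S. Rao. Fast phylogeny reconstruction through learning of ancestral sequences. \emph{Algorithmica} 66, 2013.
\bibitem{mossel04} E. Mossel. Phase transitions in phylogeny. \emph{Trans. Amer. Math. Soc.} 356, 2004.
\bibitem{mossel07} E. Mossel. Distorted metrics on trees and phylogenetic forests. \emph{IEEE/ACM Trans. Comput. Biol. Bioinform.} 4, 2007.
\bibitem{mns} E. Mossel, J. Neeman and A. Sly. Belief propagation, robust reconstruction and optimal recovery of block models. \emph{Ann. Appl. Probab.} 26, 2016.
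\bibitem{mrs} E. Mossel, S. Roch and A. Sly. On the inference of large phylogenies with long branches: how long is too long? \emph{Bull. Math. Biol.} 73, 2011.
\bibitem{openai} OpenAI. The reconstruction threshold for the ferromagnetic four-state Potts model. Preprint, github.com/openai/math, 2026.
\bibitem{pd} A. G. Pakes and F. M. Dekking. On family trees and subtrees of simple branching processes. \emph{J. Theoret. Probab.} 4, 1991.
\bibitem{pw} Y. Polyanskiy and Y. Wu. Wasserstein continuity of entropy and outer bounds for interference channels. \emph{IEEE Trans. Inform. Theory} 62, 2016.
\bibitem{roch} S. Roch. Toward extracting all phylogenetic information from matrices of evolutionary distances. \emph{Science} 327, 2010.
\bibitem{wang} R. Wang, R. Zhang, A. Khodaverdian and N. Yosef. Theoretical guarantees for phylogeny inference from single-cell lineage tracing. \emph{Proc. Natl. Acad. Sci. USA} 120, 2023.
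\bibitem{wyner} A. D. Wyner. The common information of two dependent random variables. \emph{IEEE Trans. Inform. Theory} 21, 1975.
\bibitem{yp} Q. Yu and Y. Polyanskiy. Ising model on locally tree-like graphs: uniqueness of solutions to cavity equations. \emph{IEEE Trans. Inform. Theory} 70, 2024. arXiv:2211.15242.
\end{thebibliography}
\end{document}
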